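\documentclass[a4paper,12pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage[scale=.8]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\ddr}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}[section]
\newtheorem*{Def}{Definition}

\title{\bf A short proof of the hitting time formula for continuous-state
branching processes with immigration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duhalde, Foucart and Ma computed the joint Laplace transform of the time at which a continuous-state branching process with immigration first descends to a given level and of the area under its path up to that time. We derive their formula, in full generality, from one change of variable in the resolvent of an exponential function and one application of the strong Markov property. The proof uses no generator, martingale or stochastic calculus. The same resolvent gives a short proof of their criterion for recurrence and transience.
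\end{abstract}

\vspace{9pt}\noindent{\bf Key words.}
Continuous-state branching processes, immigration, hitting time, resolvent, recurrence.

\section{Introduction and main results.}

A continuous-state branching process with immigration (CBI process) models the size of a large population which reproduces and receives newcomers. Its law is specified by a branching mechanism $\Psi$ and an immigration mechanism $\Phi$:
\begin{align*}
\Psi(z)&=\gamma z+\frac{\sigma^2}{2}z^2+\int_0^\infty\big(e^{-zr}-1+zr1_{\{r<1\}}\big)\pi(\ddr r),\\
\Phi(z)&=bz+\int_0^\infty(1-e^{-zr})\nu(\ddr r).
\end{align*}
Here $\gamma\in\R$, $\sigma,b\geq0$, and the measures $\pi$ and $\nu$ on $(0,\infty)$ integrate $1\wedge r^2$ and $1\wedge r$ respectively. By Kawazu and Watanabe \cite{KW}, there is a Feller process $(X_t,t\geq0)$ on $\R_+$, the CBI$(\Psi,\Phi)$ process, such that for $x,t\geq0$ and $z>0$,
\begin{equation}\label{laplace}
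\E_x[e^{-zX_t}]=\exp\Big(-xV_t-\int_0^t\Phi(V_s)\ddr s\Big),
\qquad\text{where } V_t'=-\Psi(V_t),\ V_0=z.
\end{equation}
Explosion is allowed. The cemetery point is $\infty$, and we set $e^{-\infty}=0$ and $0\cdot\infty=0$.

Besides (\ref{laplace}), we take for granted only the basic path properties of $X$. Like every Feller process, it is c\`adl\`ag, strong Markov and quasi-left-continuous; the last term means that $X_{T_n}\to X_T$ a.s.\ on $\{T<\infty\}$ whenever stopping times $T_n$ increase to $T$ (see \cite{BG}). Moreover $X$ has no negative jumps (see \cite{KW}, \cite{CPU}). Thus, if $X_0>a$ and $\sigma_a:=\inf\{t>0:X_t=a\}$, then
\begin{equation}\label{skipfree}
X_t>a\ \text{ for } t<\sigma_a,\qquad X_{\sigma_a}=a\ \text{ on }\{\sigma_a<\infty\}.
\end{equation}

The function $\Psi$ is convex and vanishes at $0$. It is called subcritical, critical or supercritical when $\Psi'(0+)$ is respectively positive, zero or negative. As $z\uparrow\infty$,
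\begin{equation}\label{slopes}
\Phi(z)/z\downarrow b\qquad\text{and}\qquad\Psi(z)/z\uparrow\mathbf d,
\end{equation}
where $\mathbf d=\gamma+\int_{(0,1)}r\pi(\ddr r)$ if $\sigma=0$, and $\mathbf d=\infty$ if $\sigma>0$. As in \cite{DFM}, we leave out non-decreasing processes by assuming that $\mathbf d\in(0,\infty]$. With the convention $C/\infty=0$ for finite $C$, put
\[
v:=b/\mathbf d,\qquad q(\mu):=\sup\{z\geq0:\Psi(z)=\mu\}<\infty\quad(\mu\geq0).
\]

\begin{Def}
The process is recurrent if $\P_x(\liminf_{t\to\infty}|X_t-x|=0)=1$ for some $x\in\R_+$. It is transient if $\P_x(\lim_{t\to\infty}X_t=\infty)=1$ for all $x\in\R_+$.
\end{Def}

For linear $\Psi$, the process is of Ornstein--Uhlenbeck type; its hitting times were studied by Hadjiev \cite{Had} and its recurrence by Shiga \cite{Shiga}. The general case was settled by Duhalde, Foucart and Ma \cite{DFM}. Our purpose is to give a simpler proof of their main theorem.

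\begin{thm}[\cite{DFM}]\label{mainth}
Take $\lambda>0$, $\mu\geq0$ and any $\theta>q(\mu)$. If $x>a\geq v$, then
\begin{equation}\label{main}
\E_x\Big[\exp\Big\{-\lambda\sigma_a-\mu\int_0^{\sigma_a}X_t\ddr t\Big\}\Big]
=\frac{\int_{q(\mu)}^\infty\frac{\ddr z}{\Psi(z)-\mu}\exp\left(-xz+\int_\theta^z\frac{\Phi(y)+\lambda}{\Psi(y)-\mu}\ddr y\right)}
{\int_{q(\mu)}^\infty\frac{\ddr z}{\Psi(z)-\mu}\exp\left(-az+\int_\theta^z\frac{\Phi(y)+\lambda}{\Psi(y)-\mu}\ddr y\right)}.
\end{equation}
Both integrals are finite, except possibly the denominator when $a=v$.
\end{thm}

The method also shortens the proof of their second theorem.

\begin{thm}[\cite{DFM}]\label{criterion}
Suppose that $\Phi\not\equiv0$.
\begin{enumerate}
\item[(a)] Let $\Psi$ be critical or subcritical, and set
\[
J:=\int_0^1\frac{\ddr z}{\Psi(z)}\exp\Big(-\int_z^1\frac{\Phi(y)}{\Psi(y)}\ddr y\Big).
\]
Then $X$ is recurrent if $J=\infty$ and transient if $J<\infty$.
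\item[(b)] If $\Psi$ is supercritical, then $X$ is transient.
\end{enumerate}
\end{thm}

The proof of Theorem \ref{mainth} in \cite{DFM} is a verification. An ordinary differential equation and an integration by parts show that the numerator of (\ref{main}) is $\lambda$-invariant for an integro-differential operator. It\^o's formula and a martingale problem identify this operator as the generator of $X$ killed at rate $\mu X_t$. Dynkin's formula is then applied to the stopped process; as pointed out in \cite{DFM}, the invariant function need not belong to the domain of the generator. The later formulas of Vidmar \cite{Vid} and of Foucart and Vidmar \cite{FV}, which cover processes for which (\ref{laplace}) fails, also rest on invariant functions and It\^o's formula.

We compute the left-hand side of (\ref{main}) directly, by splitting a resolvent at $\sigma_a$. This is a classical device, used for diffusions by Darling and Siegert \cite{DS}. The closest earlier work we know is that of Loeffen, Patie and Wang \cite{LPW}, which builds on Choi and Patie \cite{CP}. They write the hitting probabilities of a downward skip-free chain on the integers as ratios $G(x,y)/G(a,y)$ of Green functions, with $y\leq a$, and they apply their theory to discrete branching processes with immigration. For a CBI process, the explicit quantities are Laplace transforms rather than Green functions at a point. Our observation is that these suffice. The resolvent of $y\mapsto e^{-zy}$ is, up to a factor, the integral in (\ref{main}) truncated at $z$, and the contribution of the path before $\sigma_a$ disappears as $z\to\infty$.

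Section \ref{fixed} recalls the form taken by (\ref{laplace}) when the integral of $X$ is included. Section \ref{proofmain} contains the resolvent formula and the proof of Theorem \ref{mainth}. Theorem \ref{criterion} is proved in Section \ref{rectrans}.

\section{The process and its integral at a fixed time.}\label{fixed}

Fix $\lambda,\mu\geq0$, and write $q=q(\mu)$ and
\[
A_t:=\lambda t+\mu\int_0^tX_s\ddr s.
\]
The convex function $\Psi-\mu$ vanishes at $q$ and is positive on $(q,\infty)$. Hence it is increasing there, and it is $O(y-q)$ as $y\downarrow q$, so that $\int_{q+}\ddr y/(\Psi(y)-\mu)=\infty$. For $z>q$, the solution of
\begin{equation}\label{flow}
u_t'=-(\Psi(u_t)-\mu),\qquad u_0=z,
\end{equation}
is therefore a decreasing bijection from $[0,\infty)$ onto $(q,z]$.

The next identity is the standard bond-price formula for CBI processes (see Filipovi\'c \cite{Fil}), and for $\mu=0$ it is just (\ref{laplace}). We include a proof to keep the argument self-contained.

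\begin{prop}\label{affine}
For $x,t\geq0$ and $z>q$,
\[
\E_x[e^{-A_t-zX_t}]=\exp\Big(-xu_t-\int_0^t(\Phi(u_s)+\lambda)\ddr s\Big).
\]
\end{prop}

\begin{proof}
We may take $\lambda=0$ and $t>0$. Put $h=t/n$. Let $u^n$ start from $z$, follow the equation $u'=-\Psi(u)$, and jump by $\mu h$ at the times $h,2h,\dots,nh$, so that
\[
u^n_s=z-\int_0^s\Psi(u^n_r)\ddr r+\mu h\lfloor s/h\rfloor .
\]
Conditioning successively at the times $(n-1)h,\dots,h,0$ and using (\ref{laplace}), we get
\[
\E_x\Big[\exp\Big(-\mu h\sum_{k=0}^{n-1}X_{kh}-zX_t\Big)\Big]
=\exp\Big(-xu^n_t-\int_0^t\Phi(u^n_s)\ddr s\Big).
\]
The function $u$ solves the same integral equation as $u^n$, with $\mu s$ as last term. Let $K$ be a Lipschitz constant for $\Psi$ on a neighbourhood of $[u_t,z]\subset(0,\infty)$. For large $n$, Gronwall's lemma gives $\sup_{s\leq t}|u^n_s-u_s|\leq\mu he^{Kt}$. On the left-hand side, the Riemann sums converge on $\{X_t<\infty\}$ and the exponential vanishes on $\{X_t=\infty\}$. We conclude by bounded convergence.
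\end{proof}

\section{Proof of Theorem \ref{mainth}.}\label{proofmain}

Fix $\theta>q$. For $z>q$ and $x\geq0$, define
\[
w(z):=\exp\Big(\int_\theta^z\frac{\Phi(y)+\lambda}{\Psi(y)-\mu}\ddr y\Big),
\qquad
R_z(x):=\E_x\Big[\int_0^\infty e^{-A_t-zX_t}\ddr t\Big].
\]

\begin{lem}\label{key}
For $\lambda,\mu\geq0$, $z>q$ and $x\geq0$, we have, in $(0,\infty]$,
\begin{equation}\label{resolvent}
w(z)R_z(x)=\int_q^z\frac{e^{-xy}w(y)}{\Psi(y)-\mu}\ddr y.
\end{equation}
\end{lem}

\begin{proof}
By (\ref{flow}), the derivative of $t\mapsto\log w(u_t)$ is $-(\Phi(u_t)+\lambda)$. Proposition \ref{affine} thus reads
\[
w(z)\,\E_x[e^{-A_t-zX_t}]=e^{-xu_t}w(u_t).
\]
Integrate over $t\in[0,\infty)$ and substitute $y=u_t$, $\ddr t=-\ddr y/(\Psi(y)-\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainth}]
Let $\lambda>0$, and call $f(x)$ the numerator in (\ref{main}). Lemma \ref{key} says that $w(z)R_z(x)\uparrow f(x)$ as $z\uparrow\infty$.

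Suppose first that $a>v$. By (\ref{slopes}), $(\Phi(y)+\lambda)/(\Psi(y)-\mu)\to v$ as $y\to\infty$. So $w(z)=e^{vz+o(z)}$, and $e^{-az}w(z)$ tends to $0$ exponentially fast. In particular the integral defining $f(a)$ converges on $(\theta,\infty)$. On $(q,\theta]$ it equals $R_\theta(a)\leq1/\lambda$. Hence $0<f(x)\leq f(a)<\infty$.

The strong Markov property at $\sigma_a$ gives
\[
R_z(x)=\E_x\Big[\int_0^{\sigma_a}e^{-A_t-zX_t}\ddr t\Big]+\E_x[e^{-A_{\sigma_a}}]\,R_z(a).
\]
By (\ref{skipfree}), the first term on the right is at most $e^{-az}/\lambda$. Multiplying by $w(z)$, we obtain
\begin{equation}\label{squeeze}
0\ \leq\ w(z)R_z(x)-\E_x[e^{-A_{\sigma_a}}]\,w(z)R_z(a)\ \leq\ \frac{e^{-az}w(z)}{\lambda}.
\end{equation}
Letting $z\to\infty$ yields $f(x)=\E_x[e^{-A_{\sigma_a}}]f(a)$, which is (\ref{main}).

The level $v$ is reached by a limit, as in \cite{DFM}. Let $a_n\in(v,x)$ decrease to $v$. By (\ref{skipfree}), the times $\sigma_{a_n}$ increase to some $T\leq\sigma_v$. Quasi-left-continuity gives $X_T=v$ a.s.\ on $\{T<\infty\}$, so $T=\sigma_v$ a.s. By monotone convergence, $A_{\sigma_{a_n}}\uparrow A_{\sigma_v}$ and $f(a_n)\uparrow f(v)\in(0,\infty]$. Thus (\ref{main}) passes to the limit.
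\end{proof}

\begin{rem}
The proof needs no prior knowledge of the state space of $X$, and it is the same whether or not $X$ can explode or reach $0$. The constant $v$ enters only as the exponential growth rate of $w$.
\end{rem}

\section{Recurrence and transience.}\label{rectrans}

From now on $\mu=0$. In the critical and subcritical cases $q=0$, and Lemma \ref{key} with $\lambda=0$ and $z=\theta=1$ shows that the integral in Theorem \ref{criterion} is a potential:
\begin{equation}\label{J}
J=\E_0\Big[\int_0^\infty e^{-X_t}\ddr t\Big].
\end{equation}
Transience then follows from the usual supermartingale argument, with no use of hitting times or of limit distributions. For recurrence we follow \cite{DFM} and let $\lambda\downarrow0$ in Theorem \ref{mainth}.

\begin{proof}[Proof of Theorem \ref{criterion}]
\textit{\textbf{Transience.}} Take $\lambda=0$. In case (a) with $J<\infty$, choose $z=1$; then $R_z(0)<\infty$ by (\ref{J}). In case (b) we have $q>0$. Choose any $z>q$; since $u_s>q$ for all $s$, Proposition \ref{affine} gives $R_z(0)\leq1/\Phi(q)<\infty$.

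In both cases, (\ref{resolvent}) shows that $R_z$ is bounded, continuous, positive and decreasing on $\R_+$, with limit $R_z(\infty):=0$. By the Markov property, with $(\mathcal F_t)$ the usual filtration of $X$,
\[
R_z(X_t)=\E_x\Big[\int_t^\infty e^{-zX_s}\ddr s\,\Big|\,\mathcal F_t\Big].
\]
This is a non-negative right-continuous supermartingale whose mean tends to $0$. It therefore tends to $0$ a.s., which forces $X_t\to\infty$, $\P_x$-a.s., for every $x$.

\medskip
\noindent\textit{\textbf{Recurrence.}} Assume that we are in case (a) with $J=\infty$, and write $w_\lambda$ for $w$. Fix $x>a>v$ and $\theta>0$, and put
\[
N_\lambda:=\int_0^\theta\frac{w_\lambda(y)}{\Psi(y)}\ddr y\leq\frac1\lambda,
\qquad
C:=\int_\theta^\infty\frac{e^{-ay}w_1(y)}{\Psi(y)}\ddr y<\infty.
\]
As $\lambda$ decreases, $w_\lambda$ increases on $(0,\theta)$ and decreases on $(\theta,\infty)$. Hence $N_\lambda\uparrow\infty$ as $\lambda\downarrow0$, because $J=\infty$, and for $0<\lambda\leq1$ Theorem \ref{mainth} gives
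\[
\P_x(\sigma_a<\infty)\geq\E_x[e^{-\lambda\sigma_a}]\geq\frac{e^{-x\theta}N_\lambda}{N_\lambda+C}.
\]
Letting $\lambda\downarrow0$ and then $\theta\downarrow0$, we find that $\P_x(\sigma_a<\infty)=1$.

The process does not explode: as $\Psi\geq0$, we have $V_t\leq z$ in (\ref{laplace}), so for every starting point $y$, $\E_y[e^{-zX_t}]\geq e^{-yz-t\Phi(z)}\to1$ when $z\downarrow0$. By the Markov property at integer times, $X$ therefore visits $[0,a]$ at arbitrarily large times, for each $a>v$. Thus $\liminf_{t\to\infty}X_t\leq v$ a.s., from any starting point.

Finally, (\ref{slopes}) implies $v\Psi(y)\leq by\leq\Phi(y)$ for all $y>0$, so by (\ref{laplace}),
\[
\E_v[e^{z(v-X_t)}]=\exp\Big(\int_0^t\big(v\Psi(V_s)-\Phi(V_s)\big)\ddr s\Big)\leq1.
\]
Letting $z\to\infty$ shows that $\P_v(X_t<v)=0$. By right-continuity, $\P_v$-a.s.\ $X_t\geq v$ for all $t$. Hence $\P_v(\liminf_{t\to\infty}|X_t-v|=0)=1$, and $X$ is recurrent.
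\end{proof}

\end{document}
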